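\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\MN}{(\mathbf{M},\mathbf{N})}
\newcommand{\tc}{\tilde c}
\newcommand{\tV}{\tilde V}

\title{OPTIMAL SWITCHING OF SERVER BLOCKS\\ IN A PARALLEL QUEUE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper considers a Markovian parallel queue whose servers are switched on
and off in blocks of arbitrary sizes. The main result is that, if the holding
cost is convex and the blocks are used in increasing order of cost per unit of
capacity, then a policy with two thresholds per block is optimal. This holds for
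every discount rate and for average costs. The theorem of Feinberg and Zhang on
the $M/M/\infty$ queue is the case of one infinite block, linear holding costs
and the average criterion. For their model we also prove Blackwell optimality
and obtain the average-optimal thresholds from one scalar equation. Blocks of
size one give the $M/M/n$ queue with removable servers, for which the
average-cost result holds for every $n$ without convexity. Two examples show
that neither hypothesis of the main result can be dropped in general.
\end{abstract}

\section{INTRODUCTION}

This paper deals with a queue that has Poisson arrivals and exponential servers
divided into blocks. Block $0$, which may be empty, is always on. Blocks
$1,\dots,K$ are switched on in this order and off in the reverse order. Block
$k$ costs $c_k$ per unit time while it runs, $s_k^1$ to start, and $s_k^0$ to
stop. Holding $i$ customers costs $h(i)$ per unit time. We minimize expected
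discounted costs and long-run average costs.

The main result, Theorems~\ref{t:disc} and~\ref{t:avg}, is that each block needs
only two thresholds. Subject to the order of the blocks, block $k$ is started
when there are at least $N_k$ customers and stopped when there are at most
$M_k$. The hypotheses are that $h$ is convex and that blocks with cheaper
capacity come first. The second hypothesis is vacuous when $K=1$.

Our starting point is the work of Feinberg and Zhang~\cite{FZ}, who treated one
block of infinitely many servers with $h(i)=\eta i$ and running cost $c$. Their
Theorem~5 says that the average cost is minimized either by never stopping the
system or by an $(M,N)$-policy with $N\le\lfloor c/\eta+1\rfloor$. They find the
thresholds by linear programming. For discounted costs their Theorem~4 is
partial: it leaves the action undetermined below the lower threshold and in a
range above the upper one. We improve these results in three ways.

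(i) The threshold structure holds for any number of blocks of any sizes and for
convex holding costs. If the servers are switched one by one, or all together,
then convexity is not needed for average costs.

(ii) The structure holds at all states and for every discount rate. In the model
of~\cite{FZ}, and whenever switching costs are proportional to capacities, one
threshold policy is optimal for all small discount rates if $h$ is convex.

(iii) In the model of~\cite{FZ}, a scalar equation replaces the linear program.
It gives a necessary and sufficient condition for never stopping the system, and
the sharp bound $N\le\lceil c/\eta\rceil$.

The study of a removable single server goes back to Yadin and Naor~\cite{YN},
Heyman~\cite{He} and Sobel~\cite{So}. Monotone hysteretic policies for an
$M/M/1$ queue with several speeds were studied by Lu and Serfozo~\cite{LS}, Hipp
and Holzbaur~\cite{HH}, and Kitaev and Serfozo~\cite{KS}. Jiang et al.~\cite{JK}
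state such a result for Markov-modulated arrivals and pooled servers, whose
total rate does not depend on the length of a nonempty queue. Xia and
Yao~\cite{XY} recently solved a discounted two-mode problem for an
Ornstein--Uhlenbeck process.

For parallel queues, Browne and Kella~\cite{BK} optimized over $(0,N)$-policies
with infinitely many servers. Bell~\cite{B75,B80} studied individually removable
servers and described an optimal policy for two of them. Szarkowicz and
Knowles~\cite{SK} obtained discount-optimal policies of control-limit form for
the $M/M/n$ queue with individually switched servers. Tournaire et al.~\cite{TC}
quote this as optimality of monotone hysteretic policies, whereas~\cite{FZ}
lists the case $n>2$ as unsolved. We know~\cite{SK} only through its abstract
and this quotation, and we claim no priority for the special case treated there.
Our proofs do not rely on any of these papers.

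The main obstacle is that the value function need not be convex in the queue
length (Remark~\ref{r:nonconvex}). This rules out an induction that propagates
convexity together with submodularity. We work instead with the solution of the
optimality equation. We show that the marginal cost of a customer crosses the
break-even curve of a block only upwards, and that this weaker property already
gives submodularity. Both steps use a discrete comparison lemma, in the spirit
of the comparison principles of optimal switching~\cite{CE}. Uniformization is
not used, so the service rates may be unbounded.

Section~\ref{s:model} defines the model. Section~\ref{s:disc} treats discounted
costs. Section~\ref{s:avg} passes to average costs by a vanishing-discount
argument, as in~\cite{FZ}. Section~\ref{s:comp} computes the optimal policy when
the entire capacity is switched at once, and Section~\ref{s:ex} gives the two
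counterexamples.

\section{PROBLEM FORMULATION}\label{s:model}

Write $\Nat=\{0,1,\dots\}$, $x^+=\max\{x,0\}$ and $\Delta f(i)=f(i)-f(i-1)$.
Customers arrive in a Poisson process of rate $\lambda>0$. In state $(i,k)$
there are $i$ customers and the \emph{mode} is $k\in\{0,\dots,K\}$, which means
that exactly the blocks $0,\dots,k$ are on. The departure rate is then
\[
\mu_k(i)=m_0(i)+\dots+m_k(i).
\]
Each $m_k:\Nat\to[0,\infty)$ is nondecreasing and $m_k(0)=0$. Terms with a
factor $m_k(0)$ or $\mu_k(0)$ are read as zero. The \emph{capacity} of block $k$
is $\bar m_k=\sup_i m_k(i)$. For $k\ge1$ we assume that $\bar m_k>0$ and that
\begin{itemize}
\item[(R1)] if $m_k(i)>0$, then $m_l(i)=\bar m_l$ for all $l<k$;
\item[(R2)] $1/m_k$ is convex on $\{i:m_k(i)>0\}$.
\end{itemize}
By (R1), only $\bar m_K$ can be infinite. Condition (R2) holds if $m_k$ is
concave where it is positive. The main example is the parallel queue
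\begin{equation}\label{parallel}
\mu_k(i)=\mu\min\{i,n_k\},\qquad 0\le n_0<n_1<\dots<n_K\le\infty .
\end{equation}
The model of~\cite{FZ} has $K=1$, $n_0=0$, $n_1=\infty$, and individually
switched servers correspond to $n_k=k$. A single server with several speeds is
also covered. For identical blocks the fixed order is no restriction.

We assume that $c_k>0$, $s_k^0,s_k^1\ge0$ and $s_k^0+s_k^1>0$ for $1\le k\le K$.
A change from mode $k$ to mode $l$ costs
\[
S(k,l)=\sum_{k<n\le l}s_n^1+\sum_{l<n\le k}s_n^0 .
\]
Throughout, $h$ is nonnegative, nondecreasing, unbounded, and of at most
polynomial growth.

A policy may be randomized and history-dependent. It may change the mode at any
time, finitely often in each bounded interval. Let $X_t$ be the number of
customers and $C(t)$ the cost incurred in $[0,t]$. For a policy $\pi$ and an
initial state $z$ put
\[
V^\pi_\alpha(z)=\E_z^\pi\int_{[0,\infty)}e^{-\alpha t}\,dC(t)\quad(\alpha>0),
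\qquad v^\pi(z)=\limsup_{t\to\infty}t^{-1}\E_z^\pi C(t).
\]
A policy is \emph{discount-optimal} or \emph{average-optimal} if it minimizes
the corresponding quantity for all $z$. It is \emph{Blackwell optimal} if it is
discount-optimal for all sufficiently small $\alpha$. A stationary policy
selects a mode as a function of the state, at time $0$ and after each arrival
and departure.

\begin{definition}
For $1\le k\le K$, let $-1\le M_k<N_k\le\infty$ or $M_k=N_k=\infty$. The
$\MN$-\emph{policy} is the following stationary policy. In state $(i,k)$, if
$k<K$ and $i\ge N_{k+1}$, it starts the blocks $l=k+1,k+2,\dots$ in turn, as
long as $l\le K$ and $i\ge N_l$. Otherwise it stops the blocks $l=k,k-1,\dots$
in turn, as long as $l\ge1$ and $i\le M_l$.
\end{definition}

For $K=1$ and finite thresholds, this is the $(M,N)$-policy of~\cite{FZ} if
$M\ge0$. If $M=-1$, it is their $N$-full-service policy, which never stops a
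running system.

Our two hypotheses are stated for $\alpha\ge0$. The value $\alpha=0$ is used for
average costs.
\begin{itemize}
\item[(O$_\alpha$)] Both $(c_k+\alpha s_k^1)/\bar m_k$ and
$(c_k-\alpha s_k^0)^+/\bar m_k$ are nondecreasing in $k=1,\dots,K$.
\item[(H$_\alpha$)] Either $h$ is convex, or each of $m_1,\dots,m_K$ takes only
two values and $\Delta h(i)\ge\alpha(c_K+\alpha s^1_K)/\bar m_K$ for all
$i\ge1$.
\end{itemize}
Condition (O$_\alpha$) implies that $K=1$ or $\bar m_K<\infty$. Condition
(O$_0$) says that the running cost is a convex function of the capacity in use,
and it puts no restriction on switching costs. It implies (O$_\alpha$) for all
$\alpha$ if the switching costs are \emph{proportional}, that is,
\begin{equation}\label{prop}
s_k^0=\sigma_0\bar m_k,\qquad s_k^1=\sigma_1\bar m_k,\qquad k=1,\dots,K,
\end{equation}
with finite capacities. For individually switched servers, (H$_0$) always holds.

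\section{DISCOUNTED COST CRITERION}\label{s:disc}

In this section $\alpha>0$ is fixed. Put $V_k(i)=\inf_\pi V^\pi_\alpha(i,k)$ and
\begin{gather*}
u_k(i)=\Delta V_k(i),\qquad D_k(i)=V_{k-1}(i)-V_k(i),\\
Q_k(i)=h(i)+\sum_{n=1}^kc_n+\lambda u_k(i+1)-\mu_k(i)u_k(i)-\alpha V_k(i).
\end{gather*}
Thus $u_k$ is the marginal cost of a customer, and $D_k$ is the value of having
block $k$ on.

\subsection{THE OPTIMALITY EQUATION AND A COMPARISON LEMMA}

\begin{lemma}\label{l:oe}
The functions $V_k$ are nondecreasing and polynomially bounded, and
\begin{equation}\label{qvi}
V_k(i)\le S(k,l)+V_l(i),\qquad Q_l(i)\ge0
\end{equation}
for all $i,k,l$. For each $(i,k)$ there is a mode $l$, called \emph{optimal at}
$(i,k)$, for which both inequalities are equalities. A stationary policy that
always selects an optimal mode is discount-optimal.
\end{lemma}

\begin{proof}
Consider the equation $V_k(i)=\min_l\{S(k,l)+W_l(i)\}$, where
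\[
W_l(i)=\frac{h(i)+\sum_{n=1}^lc_n+\lambda V_l(i+1)+\mu_l(i)V_l(i-1)}
{\alpha+\lambda+\mu_l(i)} .
\]
Its iterates from zero increase and are bounded by the cost of never switching.
That cost is polynomially bounded because $X_t\le i+A_t$, where $A_t$ counts
arrivals. Hence the iterates converge to a solution, which we denote by $V$ for
the moment. The triangle inequality for $S$ and the inequality $V_l\le W_l$
give~\eqref{qvi}. If $l$ attains the minimum, then
$V_k(i)=S(k,l)+W_l(i)\ge S(k,l)+V_l(i)\ge V_k(i)$, so both equalities hold.

There are at most $i+2A_t$ arrivals and departures by time $t$, so Dynkin's
formula applies under any policy. If $k_t$ is the mode at time $t$,
then~\eqref{qvi} gives
\[
V_k(i)\le\E^\pi_{(i,k)}\Big[\int_{[0,t]}e^{-\alpha x}dC(x)
+e^{-\alpha t}V_{k_t}(X_t)\Big],
\]
with equality for a stationary policy that selects optimal modes. The
expectation of the last term tends to zero. Thus $V$ is the value function, and
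such a policy is optimal.

Finally, a controller with $i-1$ customers can imitate an optimal policy for $i$
customers. It keeps one fictitious customer, who leaves at rate
$\mu_{k_t}(X_t+1)-\mu_{k_t}(X_t)\ge0$. Since $h$ is nondecreasing,
$V_k(i-1)\le V_k(i)$.
\end{proof}

By~\eqref{qvi}, $-s_k^0\le D_k\le s_k^1$. Let $l$ be optimal at $(i,k)$, and let
$n$ lie between $k$ and $l$, endpoints included. Since $S(k,l)=S(k,n)+S(n,l)$,
\eqref{qvi} implies
\begin{equation}\label{between}
V_k(i)=S(k,n)+V_n(i).
\end{equation}
Applying this to the modes adjacent to $k$, we see that
\begin{equation}\label{stay}
D_k(i)>-s_k^0\ \text{ and }\ D_{k+1}(i)<s_{k+1}^1
\quad\Longrightarrow\quad Q_k(i)=0,
\end{equation}
where the first condition is omitted for $k=0$ and the second for $k=K$. We
shall also use the identity
\begin{equation}\label{ident}
Q_{k-1}(i)-Q_k(i)=\lambda\Delta D_k(i+1)-\mu_{k-1}(i)\Delta D_k(i)
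-\alpha D_k(i)+m_k(i)u_k(i)-c_k .
\end{equation}

Next we move part of the switching costs into the running costs. Given numbers
$d_n\in[-s_n^0,s_n^1]$, $1\le n\le K$, define
$\tV_l=V_l+\sum_{n=1}^ld_n$ and $\tc_n=c_n+\alpha d_n$. For
$f:\Nat\to\mathbb R$ put
\[
G_lf(j)=h(j)+\sum_{n=1}^l\tc_n+\lambda\Delta f(j+1)-\mu_l(j)\Delta f(j)
-\alpha f(j).
\]
Then $G_l\tV_l=Q_l$.

\begin{lemma}\label{l:comp}
Let $Y_l=\tV_l-f$, and suppose that $Y_l(j)/(1+j)$ is bounded below. Let
$\varepsilon\in\{-1,1\}$ and $a,a-\varepsilon\in\Nat$, and let the mode $r$
satisfy
\[
Y_r(a)<\min\{0,Y_r(a-\varepsilon)\}.
\]
Then $G_lf(j)<0$ for some mode $l$ and some $j\in\Nat$ with
$\varepsilon(j-a)\ge0$. If $f=\tV_p$ for a mode $p$, then $l$ can be chosen with
$(l-p)(r-p)>0$.
\end{lemma}

\begin{proof}
Call $(j,n)$ \emph{descending} if $Y_n(j)<\min\{0,Y_n(j-\varepsilon)\}$. We
construct a path of descending states that starts at $(a,r)$.

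Let $(j,k)$ be descending, let $l$ be optimal at $(j,k)$, and let $n$ lie
between $k$ and $l$. The number
$\zeta=S(k,n)+\sum_{q=1}^kd_q-\sum_{q=1}^nd_q$ is nonnegative.
By~\eqref{between} and~\eqref{qvi},
\[
Y_n(j)=Y_k(j)-\zeta,\qquad Y_n(j-\varepsilon)\ge Y_k(j-\varepsilon)-\zeta .
\]
Hence all these states $(j,n)$ are descending, and $Y_l(j)\le Y_k(j)$. If
$f=\tV_p$, then no state with mode $p$ is descending, so $k$ and $l$ lie
strictly on the same side of $p$.

If $G_lf(j)<0$, we stop. Otherwise $Q_l(j)=0$ gives
\[
\lambda[Y_l(j+1)-Y_l(j)]+\mu_l(j)[Y_l(j-1)-Y_l(j)]\le\alpha Y_l(j)<0 .
\]
If $\varepsilon=-1$, the first term is positive, so the second is negative. Thus
$j\ge1$ and $(j-1,l)$ is descending. If $\varepsilon=1$, the second term is
nonnegative. Thus $Y_l(j+1)\le(1+\alpha/\lambda)Y_l(j)$ and $(j+1,l)$ is
descending. In either case we continue from $(j+\varepsilon,l)$.

The construction must stop. For $\varepsilon=-1$ this is because $j$ stays
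nonnegative. For $\varepsilon=1$ it is because $Y$ cannot tend to $-\infty$ at a
geometric rate.
\end{proof}

\subsection{MONOTONICITY OF THE VALUE OF A BLOCK}

The following theorem says that the value function is submodular.

\begin{theorem}\label{t:mono}
Under {\rm(O$_\alpha$)} and {\rm(H$_\alpha$)}, each $D_k(i)$ is nondecreasing in
$i$.
\end{theorem}

The proof needs some notation and one more lemma. Assume (O$_\alpha$) and
(H$_\alpha$). Fix $k\ge1$ and $d\in[-s_k^0,s_k^1]$, and choose
\[
d_n=-s_n^0\ \ (n<k),\qquad d_k=d,\qquad d_n=s_n^1\ \ (n>k).
\]
By (O$_\alpha$),
\begin{equation}\label{order}
\tc_l^{\,+}/\bar m_l\le\tc_k^{\,+}/\bar m_k\quad(1\le l<k),\qquad
\tc_k^{\,+}/\bar m_k\le\tc_n/\bar m_n\quad(n>k).
\end{equation}
When $\tc_k>0$, define the \emph{break-even curve}
$\theta(j)=\tc_k/m_k(j)\in(0,\infty]$. It is nonincreasing, and by (R2) it is
convex where it is finite. For real $x$, \eqref{order} and (R1) give
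\begin{align}
x\ge\tc_k/\bar m_k&\quad\Longrightarrow\quad \bar m_nx\ge\tc_n
\ \text{ for }1\le n<k,\label{low}\\
x\le\theta(j)&\quad\Longrightarrow\quad m_n(j)x\le\tc_n
\ \text{ for }n\ge k.\label{high}
\end{align}
For~\eqref{high}, note that $n>k$ and $m_n(j)>0$ imply
$\theta(j)=\tc_k/\bar m_k\le\tc_n/m_n(j)$.

\begin{lemma}\label{l:cross}
Let $\tc_k>0$, $r\in\{k-1,k\}$ and $a\ge1$. If $u_r(a)>\theta(a)$, then
$u_r(a+1)\ge\theta(a+1)$.
\end{lemma}

\begin{proof}
Suppose that $u_r(a)>\theta(a)$ and $u_r(a+1)<\theta(a+1)$. Then $m_k(a)>0$. Put
$P=\bar m_0+\dots+\bar m_{k-1}$ and $\beta=\theta(a)-\theta(a+1)\ge0$. Let
$\beta'=\beta$ if $\lambda>P$, and $\beta'=0$ otherwise. Define
\[
t(j)=\begin{cases}\theta(a)+\beta'(a-j),&0\le j\le a,\\
\theta(j),&j\ge a.\end{cases}
\]
By the convexity of $\theta$, we have $\tc_k/\bar m_k\le t(j)\le\theta(j)$ for
all $j$. Define $f$ by $f(a)=\tV_r(a)$ and $\Delta f(j)=t(j)$ for $j\ge1$, and
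put
\[
\Psi(j)=h(j)+\sum_{n=1}^{k-1}\tc_n+\lambda t(j+1)-Pt(j)-\alpha f(j).
\]
By~\eqref{low} and~\eqref{high}, for all $j$ and $l$,
\begin{equation}\label{GPsi}
G_lf(j)-\Psi(j)\ge\sum_{l<n<k}\big(\bar m_nt(j)-\tc_n\big)
+\sum_{k\le n\le l}\big(\tc_n-m_n(j)t(j)\big)\ge0 .
\end{equation}
Also $G_rf(a)=\Psi(a)$, because $\mu_{k-1}(a)=P$ and $m_k(a)t(a)=\tc_k$.

The function $Y_r=\tV_r-f$ vanishes at $a$ and is negative at $a-1$ and $a+1$.
Therefore
\[
\Psi(a)=Q_r(a)-\lambda Y_r(a+1)-\mu_r(a)Y_r(a-1)>0 .
\]
Since $V\ge0$ and $t$ is bounded, Lemma~\ref{l:comp} applies at $a-1$ with
$\varepsilon=-1$ and at $a+1$ with $\varepsilon=1$. Together with~\eqref{GPsi},
it gives $j_1<a<j_2$ such that
\begin{equation}\label{bump}
\Psi(j_1)<0,\qquad\Psi(a)>0,\qquad\Psi(j_2)<0 .
\end{equation}

We show that this is impossible. For $j\ge1$,
\[
\Delta\Psi(j)=\Delta h(j)+\lambda\Delta t(j+1)-P\Delta t(j)-\alpha t(j).
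\]
Under the second alternative in (H$_\alpha$), the function $t$ is a constant not
exceeding $(c_K+\alpha s_K^1)/\bar m_K$. Then $\Psi$ is nondecreasing, which
contradicts~\eqref{bump}.

Now let $h$ be convex, and put
$\Lambda=\Delta h(a)-(\lambda-P)^+\beta-\alpha\theta(a)$. For $j>a$ we have
$t(j)\le\theta(a)$ and $-\beta\le\Delta t(j)\le\Delta t(j+1)\le0$. Hence
\[
\Delta\Psi(j)\ge\Delta h(a)+(\lambda-P)\Delta t(j)-\alpha\theta(a)\ge\Lambda .
\]
For $1\le j\le a$ we have $t(j)\ge\theta(a)$ and
$\Delta t(j+1)\le\Delta t(j)=-\beta'$. Hence
\[
\Delta\Psi(j)\le\Delta h(a)-(\lambda-P)\beta'-\alpha\theta(a)=\Lambda .
\]
Thus $\Psi(j_2)\ge\Psi(a)$ if $\Lambda\ge0$, and $\Psi(j_1)\ge\Psi(a)$ if
$\Lambda\le0$. Both contradict~\eqref{bump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mono}]
Suppose that $D_k(i)>D_k(i+1)$, or equivalently
\begin{equation}\label{wrong}
u_k(i+1)>u_{k-1}(i+1).
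\end{equation}
Choose $d\in(D_k(i+1),D_k(i))$ so that $\tc_k=c_k+\alpha d$ differs from each of
the countably many numbers $m_k(j)u_r(j)$. The function
$\tV_{k-1}-\tV_k=D_k-d$ is bounded, positive at $i$, and negative at $i+1$.

Apply Lemma~\ref{l:comp} with $f=\tV_k$, $r=k-1$, $a=i+1$ and $\varepsilon=1$.
It gives $j_2\ge i+1$ and $l<k$ with
\[
0>G_l\tV_k(j_2)=Q_k(j_2)+\sum_{n=l+1}^k\big(m_n(j_2)u_k(j_2)-\tc_n\big).
\]
So some summand is negative. If $\tc_k\le0$, this is impossible by~\eqref{order}
and $u_k\ge0$. If $\tc_k>0$ and $u_k(j_2)\ge\theta(j_2)$, then $m_k(j_2)>0$, and
it is impossible by (R1) and~\eqref{low}. Therefore
\begin{equation}\label{right}
\tc_k>0\qquad\text{and}\qquad u_k(j_2)<\theta(j_2).
\end{equation}

Apply Lemma~\ref{l:comp} again, with $f=\tV_{k-1}$, $r=k$, $a=i$ and
$\varepsilon=-1$. It gives $j_1\le i$ and $l\ge k$ with
\[
0>G_l\tV_{k-1}(j_1)=Q_{k-1}(j_1)
+\sum_{n=k}^l\big(\tc_n-m_n(j_1)u_{k-1}(j_1)\big).
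\]
By~\eqref{high}, $j_1\ge1$ and $u_{k-1}(j_1)>\theta(j_1)$.

By the choice of $d$, the conclusion of Lemma~\ref{l:cross} is a strict
inequality, so that lemma can be iterated. With $r=k-1$ it gives
$u_{k-1}(i+1)>\theta(i+1)$. Then $u_k(i+1)>\theta(i+1)$ by~\eqref{wrong}. With
$r=k$ it now gives $u_k(j_2)>\theta(j_2)$, which contradicts~\eqref{right}.
\end{proof}

\subsection{THE STRUCTURE OF DISCOUNT-OPTIMAL POLICIES}

With $\sup\emptyset=-1$ and $\inf\emptyset=\infty$, define
\begin{equation}\label{thr}
M_k=\sup\{i:D_k(i)=-s_k^0\},\qquad N_k=\inf\{i:D_k(i)=s_k^1\}.
\end{equation}

\begin{theorem}\label{t:disc}
Let $\alpha>0$, and assume {\rm(O$_\alpha$)} and {\rm(H$_\alpha$)}. Then:
\begin{itemize}
\item[(i)] the $\MN$-policy with thresholds~\eqref{thr} is discount-optimal;
\item[(ii)] if \eqref{prop} holds, then $M_1\le\dots\le M_K$ and
$N_1\le\dots\le N_K$.
\end{itemize}
\end{theorem}

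\begin{proof}
(i) By Theorem~\ref{t:mono}, $D_n(i)=-s_n^0$ exactly when $i\le M_n$, and
$D_n(i)=s_n^1$ exactly when $i\ge N_n$. These two sets are disjoint, so the
policy is well defined. Let it select $l$ at $(i,k)$. Summing over the switched
blocks gives $V_k(i)=S(k,l)+V_l(i)$. Moreover, $i>M_l$ if $l\ge1$, and
$i<N_{l+1}$ if $l<K$. Hence $Q_l(i)=0$ by~\eqref{stay}, and Lemma~\ref{l:oe}
applies.

(ii) Let $K\ge2$ and $g_k=D_k/\bar m_k\in[-\sigma_0,\sigma_1]$. It suffices to
show that $R(i)=\max_{k<l}(g_l(i)-g_k(i))\le0$ for all $i$.

Suppose that $R(i)>0$, and that $i=0$ or $R(i)\ge R(i-1)$. Take a maximizing
pair $k<l$ with $l-k$ as large as possible. Then $g_k(i)<\sigma_1$, and
$g_{k-1}(i)>g_k(i)\ge-\sigma_0$ if $k\ge2$. So $Q_{k-1}(i)=0$ by~\eqref{stay}.
Symmetrically, $Q_l(i)=0$. Thus the right side of~\eqref{ident} is nonpositive
for $k$ and nonnegative for $l$.

By (R1) and Theorem~\ref{t:mono}, the nonnegative numbers $m_n(i)/\bar m_n$ and
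$u_n(i)$ are nonincreasing in $n$. The ratio $c_n/\bar m_n$ is nondecreasing.
Also $\mu_{l-1}(i)\Delta g_l(i)\ge\mu_{k-1}(i)\Delta g_l(i)$. Divide the two
instances of~\eqref{ident} by $\bar m_k$ and $\bar m_l$, and subtract. For
$g=g_l-g_k$ we obtain
\[
\lambda\Delta g(i+1)\ge\mu_{k-1}(i)\Delta g(i)+\alpha g(i)\ge\alpha g(i),
\]
where we used $g(i-1)\le R(i-1)\le g(i)$ when $i\ge1$. Hence
$R(i+1)\ge(1+\alpha/\lambda)R(i)$. Starting from the first $i$ with $R(i)>0$,
induction shows that $R$ is unbounded, which is false.
\end{proof}

\begin{corollary}
In the $M/M/\infty$ model of {\rm\cite{FZ}}, with any convex $h$ and any
$\alpha>0$, an $N$-full-service policy or an $(M,N)$-policy with $N<\infty$ is
discount-optimal.
\end{corollary}

\begin{proof}
Only $N<\infty$ remains to be shown. From $(i,0)$, compare never starting with
running forever. At time $t$, running forever saves holding costs at rate at
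least $h(B_t)-h(0)$ by convexity, where $B_t$ is binomial with parameters $i$
and $1-e^{-\mu t}$. The expected discounted saving tends to infinity with $i$,
while the extra cost is $s_1^1+c_1/\alpha$. So never starting is not optimal.
\end{proof}

\begin{remark}\label{r:nonconvex}
In this model with $h(i)=\eta i$, the function $V_0$ is not convex if $N\ge2$.
Indeed, $Q_0(0)=Q_0(1)=0$ gives $\alpha u_0(1)=\eta+\lambda(u_0(2)-u_0(1))$.
Convexity would then give $V_0(i)\ge\eta i/\alpha$ for all $i$, whereas running
forever costs $\eta i/(\mu+\alpha)+O(1)$.
\end{remark}

\section{EXISTENCE AND STRUCTURE OF AVERAGE-OPTIMAL POLICIES}\label{s:avg}

From now on we assume the stability condition
$\lambda<\bar m_0+\dots+\bar m_K$.

Consider an $\MN$-policy $\phi$ with all $N_k\le n$ for some finite $n$. It runs
all blocks when $i\ge n$. From each state with $i<n$, a run of arrivals leads to
$(n,K)$, and for large $i$ the departure rate exceeds a constant larger than
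$\lambda$. Hence the hitting and return times of $(n,K)$ have finite exponential
moments of some positive order. Since $h$ is polynomially bounded, the costs
incurred up to these times have all moments. By the renewal-reward theorem,
$v^\phi$ is finite and independent of the initial state, and
$\alpha V_\alpha^\phi(z)\to v^\phi$ as $\alpha\downarrow0$. We write
$v^{\rm on}$ for the average cost of always running all blocks. For an arbitrary
policy we use the standard Abelian inequality
\begin{equation}\label{abel}
\limsup_{\alpha\downarrow0}\alpha V_\alpha^\pi(z)\le v^\pi(z).
\end{equation}

\begin{theorem}\label{t:avg}
Assume {\rm(O$_0$)} and {\rm(H$_0$)}. Then:
\begin{itemize}
\item[(i)] an $\MN$-policy with finite thresholds is average-optimal, and the
optimal average cost does not depend on the initial state;
\item[(ii)] if \eqref{prop} holds, both sequences of thresholds can be chosen
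nondecreasing;
\item[(iii)] if $h$ is convex and {\rm(O$_\alpha$)} holds for all small
$\alpha>0$, the policy can also be chosen Blackwell optimal.
\end{itemize}
\end{theorem}

In particular, (i) and (ii) apply to the $M/M/n$ queue with identical removable
servers, for every $n$ and every $h$ allowed in Section~\ref{s:model}.

The hypotheses at $\alpha=0$ need not imply those at small $\alpha>0$, so we
perturb the costs. Given constants $e,e_1,\dots,e_K\ge0$, the \emph{perturbed
problem} with discount rate $\alpha\in(0,1]$ has running costs $c_k+\alpha e_k$
and holding cost $h(i)+\alpha ei$. Denote its discounted costs by
$\hat V^\pi_\alpha$.

\begin{lemma}\label{l:bound}
Let $K=1$ or $\bar m_K<\infty$.
\begin{itemize}
\item[(i)] If $v^\pi(z)<\infty$, then
$\alpha\hat V_\alpha^\pi(z)-\alpha V_\alpha^\pi(z)\to0$ as $\alpha\downarrow0$.
\item[(ii)] There are $n^*<\infty$ and $\alpha_0>0$ with the following property.
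If $\alpha\le\alpha_0$ and the functions $D_k$ of the perturbed problem are
nondecreasing, then its thresholds~\eqref{thr} satisfy $N_k\le n^*$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\tau$ be an independent exponential time with rate $\alpha$. The
difference equals $O(\alpha)+e\,\E[\alpha X_\tau]$. By~\eqref{abel},
$\E h(X_\tau)$ stays bounded as $\alpha\downarrow0$. Since $h(i)\to\infty$, it
follows that $\alpha X_\tau\to0$ in probability. Also
$\alpha X_\tau\le\alpha(X_0+A_\tau)$ has a bounded second moment. Thus
$\E[\alpha X_\tau]\to0$.

(ii) In this part $V$, $u$, $D$, $Q$, $G$ and $c_k$ refer to the perturbed
problem. Choose $\kappa>0$ and $J_0$ with $m_k(j)\ge\kappa\mu_K(j)>0$ for all
$k\ge1$ and $j\ge J_0$. Let $B$ bound $\sum_k(c_k+\alpha s_k^1)$ for
$\alpha\le1$. Put $A=(B+1)/\kappa$ and $P=\bar m_0+\dots+\bar m_{K-1}$. Choose
integers $J\ge J_0$ and $n^*$ with
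\[
h(J)\ge A+v^{\rm on}+1,\qquad n^*\ge J+P\max_k(s_k^0+s_k^1).
\]

Fix $a\in[J,n^*]$ and $k\ge1$. Let $f(j)=V_k(a-1)$ for $j<a$, and
$f(j)=V_k(a-1)+A/\mu_K(a)$ for $j\ge a$. Part (i), applied to the policy that
runs all blocks, shows that $\alpha f(a)\le v^{\rm on}+1$ for small $\alpha$.
With all $d_n=0$ we then have
\[
G_lf(j)\ge h(j)-A-\alpha f(a)\ge0\qquad\text{for all $j\ge a$ and all $l$}.
\]
By Lemma~\ref{l:comp} with $\varepsilon=1$, this forces $u_k(a)\ge A/\mu_K(a)$.
There are finitely many pairs $(a,k)$, so for some $\alpha_0>0$,
\begin{equation}\label{window}
m_k(a)u_k(a)\ge B+1,\qquad J\le a\le n^*,\quad k\ge1,\quad\alpha\le\alpha_0 .
\end{equation}

Suppose that $N_k>n^*$. Let $a\in[J,n^*]$, and let $l$ be optimal at $(a,k-1)$.
Since $D_k(a)<s_k^1$, \eqref{between} gives $l\le k-1$. By Lemma~\ref{l:oe},
\[
V_l(a)\le V_{k-1}(a),\qquad u_l(a+1)\ge u_{k-1}(a+1),\qquad
0\le u_l(a)\le u_{k-1}(a).
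\]
Therefore $Q_{k-1}(a)=Q_{k-1}(a)-Q_l(a)\le c_1+\dots+c_{k-1}$. Substitute this
bound, \eqref{window}, $Q_k(a)\ge0$ and $\Delta D_k\ge0$ into~\eqref{ident}. We
get $P\Delta D_k(a)\ge1$. Summing over $a$ gives
$n^*-J+1\le P(s_k^0+s_k^1)$, contrary to the choice of $n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:avg}]
If $K=1$, put $e_1=0$. Otherwise put $e_k=Lk\bar m_k$, where
$L=\max_k(s_k^0+s_k^1)/\bar m_k$. If $h$ is convex, put $e=0$. Otherwise put
$e=(c_K+e_K+s_K^1)/\bar m_K$. The perturbed problem then satisfies (O$_\alpha$)
and (H$_\alpha$) for every $\alpha\in(0,1]$.

Let $\mathcal F$ be the finite set of $\MN$-policies with all $N_k\le n^*$. By
Theorems~\ref{t:mono} and~\ref{t:disc} and Lemma~\ref{l:bound}(ii), the policy
defined by~\eqref{thr} is optimal for the perturbed problem and belongs to
$\mathcal F$ when $\alpha\le\alpha_0$. It equals one policy $\phi$ along some
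sequence $\alpha_n\downarrow0$. If $v^\pi(z)<\infty$, then
Lemma~\ref{l:bound}(i) and~\eqref{abel} give
\[
v^\phi=\lim_n\alpha_n\hat V^\phi_{\alpha_n}(z)
\le\limsup_n\alpha_n\hat V^\pi_{\alpha_n}(z)\le v^\pi(z).
\]
This proves (i). Statement (ii) follows from Theorem~\ref{t:disc}(ii).

For (iii), run the same argument with no perturbation. For $\psi\in\mathcal F$,
regeneration at $(n^*,K)$ gives
\[
V_\alpha^\psi(z)=U_z(\alpha)+\frac{T_z(\alpha)U(\alpha)}{1-T(\alpha)} .
\]
Here $T_z$ and $T$ are the Laplace transforms of the hitting time and the return
time, and $U_z$ and $U$ are the expected discounted costs up to these times. By
the moment bounds noted above, all four are analytic near $\alpha=0$. Thus
$V_\alpha^\psi(z)-V_\alpha^\phi(z)$ is meromorphic near $0$. It is nonnegative
along $\alpha_n$, and hence on an interval $(0,\alpha^*)$. One $\alpha^*$ serves
for all $\psi\in\mathcal F$ and all states with $i\le n^*$. From the other
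states, all policies in $\mathcal F$ coincide until $(n^*,K)$ is reached. So
$\phi$ is best in $\mathcal F$, and therefore discount-optimal, for all small
$\alpha$.
\end{proof}

\section{COMPUTATION OF THE THRESHOLDS FOR THE ENTIRE CAPACITY}\label{s:comp}

We first record a balance equation that is also needed in Section~\ref{s:ex}.
Fix a policy and an initial state with finite average cost. Along some sequence
$t\to\infty$, the expected fractions of $[0,t]$ spent in the states $(i,k)$
converge to limits $y(i,k)$. Since $h(i)\to\infty$, these \emph{frequencies} sum
to one. Put $y_i=\sum_ky(i,k)$. The numbers of jumps $i\to i+1$ and $i+1\to i$
differ by at most one, so
\begin{equation}\label{level}
\lambda y_i=\sum_k\mu_k(i+1)\,y(i+1,k).
\end{equation}

In the rest of this section $K=1$, $m_0\equiv0$, and $m_1(i)>0$ for $i\ge1$.
Write $c=c_1$ and $s=s_1^0+s_1^1$. Let $(p_j)$ be the stationary distribution of
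the queue that is always on, and put
\[
\bar h=\sum_jp_jh(j),\qquad b_i=\sum_{j\ge i}\frac{p_j}{p_i},\qquad
r_i=c-\sum_{j\ge i}\frac{p_j}{p_i}\big(h(j)-\bar h\big),
\]
\[
\gamma(M,N)=\frac{\sum_{i=M}^{N-1}r_i-\lambda s}{\sum_{i=M}^{N-1}b_i},\qquad
\gamma=\Big(\sup_{0\le M<N<\infty}\gamma(M,N)\Big)^+ .
\]
The next theorem does not require convexity of $h$. The reduction to two
thresholds when a stopped system serves nobody goes back to Sobel~\cite{So}. For
the $M/M/\infty$ queue with linear $h$, the cost of a $(0,N)$-policy is given
in~\cite{BK,FZ}.

\begin{theorem}\label{t:entire}
The $(M,N)$-policy has average cost $\bar h+c-\gamma(M,N)$, and the optimal
average cost is $\bar h+c-\gamma$. If $\gamma=0$, always running the system is
average-optimal. Otherwise the supremum is attained, and each maximizing pair
defines an average-optimal policy.
\end{theorem}

\begin{proof}
Take a policy $\pi$ with finite average cost. Put $x_i=y(i,0)$ and $x_{-1}=0$.
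Equation~\eqref{level} reads $y_{j+1}/p_{j+1}=y_j/p_j+x_{j+1}/p_{j+1}$. With
$w=y(0,1)/p_0\ge0$, this gives
\begin{equation}\label{freq}
y_j=p_j\Big(w+\sum_{i\le j}\frac{x_i}{p_i}\Big),\qquad w+\sum_ix_ib_i=1 .
\end{equation}
The state $(i,0)$ can be entered only by an arrival in $(i-1,0)$ or by a
shutdown with $i$ customers. Hence such shutdowns occur at a limiting rate of at
least $\lambda(x_i-x_{i-1})^+$. Starts and shutdowns alternate. By Fatou's lemma
and~\eqref{freq},
\begin{align}
v^\pi(z)&\ge\sum_jy_jh(j)+c\Big(1-\sum_ix_i\Big)
+\lambda s\sum_i(x_i-x_{i-1})^+\notag\\
&=\bar h+c-\Big[\sum_ix_ir_i-\lambda s\sum_i(x_i-x_{i-1})^+\Big],\label{lb}
\end{align}
and all these series converge absolutely.

For $\xi>0$, the finite set $\{i:x_i>\xi\}$ consists of $\nu(\xi)$ maximal
intervals, and $\int_0^\infty\nu(\xi)\,d\xi=\sum_i(x_i-x_{i-1})^+$. On each
interval, $\sum r_i-\lambda s\le\gamma\sum b_i$. Sum over the intervals and
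integrate over $\xi$. The bracket in~\eqref{lb} is then at most
$\gamma\sum_ix_ib_i\le\gamma$. Thus $v^\pi(z)\ge\bar h+c-\gamma$.

Always running the system costs $\bar h+c$. Under the $(M,N)$-policy, $w=0$, and
$x_i$ is constant for $M\le i<N$ and zero elsewhere. Shutdowns occur at rate
$\lambda x_M$, and \eqref{lb} is an equality. This gives the stated cost.

Finally, $b_i\ge1$. So by~\eqref{freq}, under this policy $y_j=0$ if $j<M$, and
$y_j\le(N-j)^{-1}\sum_{i\le j}p_j/p_i$ if $M\le j<N$. Its cost therefore tends
to infinity with $N$, uniformly in $M$, and the supremum is attained.
\end{proof}

For the model of~\cite{FZ} the maximization reduces to one equation. It is of a
kind familiar from $(r,Q)$ inventory models~\cite{FZh}; see also~\cite{XY}.

\begin{corollary}\label{c:explicit}
Let $m_1(i)=i\mu$, $h(i)=\eta i$ and $\rho=\lambda/\mu$, so that
$b_i=\sum_{n\ge0}\rho^n\,i!/(i+n)!$.
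\begin{itemize}
\item[(i)] Always running the system is average-optimal if and only if
$\sum_{i\ge0}(c-\eta i)^+\le\lambda s$.
\item[(ii)] Otherwise $\gamma$ is the unique positive root of
\begin{equation}\label{root}
\sum_{i\ge0}(c-\eta i-\gamma b_i)^+=\lambda s,
\end{equation}
and the optimal cost is $\eta\rho+c-\gamma$. An average-optimal $(M,N)$-policy
is given by
\[
\{M,\dots,N-1\}=\{i:c-\eta i>\gamma b_i\}.
\]
\item[(iii)] In case {\rm(ii)}, $M$ is nonincreasing and $N$ is nondecreasing in
$s$. Moreover, $N\le\lceil(c-\gamma)/\eta\rceil\le\lceil c/\eta\rceil$, and
$N=\lceil c/\eta\rceil$ for some $s$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\rho p_j=(j+1)p_{j+1}$, the sum $\sum_{j\ge i}p_j(j-\rho)$ telescopes to
$ip_i$. Thus $r_i=c-\eta i$. Each term of the series for $b_i$ is convex in $i$.
For $x\ge0$ the sequence $c-\eta i-xb_i$ is therefore concave, and it is
positive on a finite interval, possibly empty. Hence $\gamma\le x$ if and only
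if
\[
F(x):=\sum_i(c-\eta i-xb_i)^+\le\lambda s .
\]
The function $F$ is continuous, strictly decreasing while positive, and zero for
$x\ge c$. With Theorem~\ref{t:entire}, this proves (i) and (ii).

As $s$ increases, $\gamma$ decreases and the interval grows. The bound on $N$
follows from $b_{N-1}\ge1$. As $\lambda s\uparrow F(0)$, we have
$\gamma\downarrow0$, and the interval becomes $\{i:\eta i<c\}$.
\end{proof}

For the numerical example of~\cite{FZ}, with $\lambda=2$, $\mu=\eta=1$, $c=100$
and $s=200$, equation~\eqref{root} gives $\gamma\approx58.827$, $(M,N)=(4,38)$,
and an optimal cost of about $43.17$. The computation in~\cite{FZ} reports
$(4,39)$ and $43.39$. By Theorem~\ref{t:entire}, the cost of the $(4,39)$-policy
exceeds the optimum by less than $10^{-3}$.

\section{NON-OPTIMALITY OF THRESHOLD POLICIES WITHOUT THE HYPOTHESES}
\label{s:ex}

In view of Theorem~\ref{t:entire}, one might expect an $\MN$-policy to be
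average-optimal for every stable queue~\eqref{parallel}. We show that this is
false if either hypothesis of Theorem~\ref{t:avg} is removed. Both examples have
the form~\eqref{parallel} with $\mu=1$. In each we give a number $v$ and a
sequence $u$ for which
\[
q(i,k)=h(i)+\sum_{n=1}^kc_n+\lambda u(i+1)-\mu_k(i)u(i)-v
\]
is zero for one mode $k=k^*(i)$ and is at least $1$ for the other modes. This is
checked by substitution.

\begin{example}[$h$ is linear, but (O$_0$) fails]
Let $\lambda=3$, $(n_0,n_1,n_2)=(1,2,5)$, $c_1=181$, $c_2=293$ and $h(i)=42i$.
Take $v=441$ and
\[
(u(1),\dots,u(4))=(147,182,180,165),\qquad u(i)=48+21i\quad(i\ge5).
\]
Then $(k^*(0),k^*(1),\dots)=(0,0,1,0,2,2,\dots)$.
\end{example}

\begin{example}[(O$_0$) holds, but $h$ is not convex]
Let $\lambda=4$, $(n_0,n_1)=(1,\infty)$, $c_1=79$, and
\[
(h(0),\dots,h(4))=(0,0,181,183,189),\qquad h(i)=77+25i\quad(i\ge5).
\]
Take $v=256$, $(u(1),\dots,u(4))=(64,80,39,28)$, and $u(i)=25$ for $i\ge5$. Then
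$(k^*(0),k^*(1),\dots)=(0,0,1,0,1,1,\dots)$.
\end{example}

\begin{theorem}
In both examples, no $\MN$-policy is average-optimal if
$\bar s=\max_{k,l}S(k,l)$ is sufficiently small.
\end{theorem}

\begin{proof}
Since $u(i+1)=O(1+h(i))$, we may multiply~\eqref{level} by $u(i+1)$ and sum over
$i$. For the frequencies of any policy with finite average cost, this gives
\[
\sum_{i,k}y(i,k)\Big(h(i)+\sum_{n=1}^kc_n\Big)=v+\sum_{i,k}y(i,k)q(i,k).
\]
The policy that always selects $k^*(i)$ therefore costs at most
$v+2\lambda\bar s$.

Suppose that an $\MN$-policy is average-optimal. Then its frequencies satisfy
$y(i,k)\le2\lambda\bar s$ for $k\ne k^*(i)$. If it keeps block $1$ on with two
customers, then $M_1<2$, so the block stays on after an arrival. Comparing the
entrances to and exits from the states $(3,k)$, $k\ge1$, we get
\[
\lambda y(2,1)\le(\lambda+3)\sum_{k\ge1}y(3,k).
\]
As $k^*(2)=1$ and $k^*(3)=0$, it follows that $y_2=O(\bar s)$.

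By~\eqref{level}, $y_{i+1}\le\lambda y_i\le(i+1)y_{i+1}$. Hence $y_i=O(\bar s)$
for each fixed $i$, with constants that do not depend on the policy. For small
$\bar s$ this is incompatible with $\sum_iy_i=1$ and
$\sum_iy_ih(i)\le v+2\lambda\bar s$.
\end{proof}

The hypotheses cannot be removed from Theorem~\ref{t:mono} either. Suppose that,
in one of these examples, all $D_k$ were nondecreasing along a sequence
$\alpha_n\downarrow0$. The proofs of Theorem~\ref{t:disc}(i) and
Theorem~\ref{t:avg}(i), with no perturbation, would then produce an
average-optimal $\MN$-policy.

\end{document}
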